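\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ai}{Ai}

\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp growth conditions for inverse uniqueness]{Sharp growth conditions for inverse uniqueness of Schr\"odinger operators with strongly singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Schr\"odinger operators, de Branges spaces, ordering theorem, inverse spectral theory}
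\subjclass[2020]{Primary 34A55, 46E22; Secondary 34L40, 30D15.}

\begin{abstract}
We determine how fast the underlying entire solutions may grow if a Schr\"odinger operator with a strongly singular potential is to be determined by its spectral measure.
For arbitrary potentials, a one-sided subexponential bound on the quotient of two solutions is sufficient, whereas no positive exponential type is.
For non-trapping endpoints the threshold moves to order $3/2$, where uniqueness fails for Stark operators.
As an application, the harmonic oscillator is determined by its spectral measure among all Schr\"odinger operators with a solution of finite order.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a self-adjoint realization, with separated boundary conditions, of
\begin{align*}
 \tau=-\frac{d^2}{dx^2}+q(x)
\end{align*}
on an interval $(a,b)$, where $q\in L^1_{\mathrm{loc}}(a,b)$ is real-valued.
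If $\tau\phi=z\phi$ has a solution $\phi(z,x)$ which is real entire in $z$ and lies in the domain of $H$ near $a$, then $H$ has a scalar spectral measure $\rho$; see Gesztesy and Zinchenko \cite{GZ} and Kostenko, Sakhnovich and Teschl \cite{KST}.
Replacing $\phi$ with $\E^g\phi$ turns $\rho$ into $\E^{-2g}\rho$.
Because of this freedom, $\rho$ can determine $H$ only if the growth of $\phi$ is restricted, and we ask for the weakest such restriction.

Eckhardt \cite[Theorem~4.1]{E} proved that two operators with the same spectral measure are equal up to a shift if $\phi_1/\phi_2$ is of bounded type in the upper half-plane.
This hypothesis is inherited from de Branges' ordering theorem \cite[Theorem~35]{dB}, and it is retained in the extensions \cite{EGNT}, \cite{EKT} to other operators.
By a variant of the ordering theorem due to Kotani \cite{Ko} (see also the appendix of \cite{E2}), one may assume instead that both solutions have exponential type zero.
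For solutions of finite order $s$, Eckhardt and Teschl \cite[Section~5]{ET} obtained uniqueness when the spectra are discrete with convergence exponent at most $s$ and $\phi_1/\phi_2\to1$ along sufficiently many rays.
This covers the perturbed harmonic oscillators of Chelkak, Kargaev and Korotyaev \cite{CKK}.
On the negative side, \cite{E} contains a counterexample with a solution of infinite order.

We locate the threshold in two settings.
For arbitrary potentials we show (Theorem~\ref{thmMain}) that it suffices to have
\begin{align*}
 \liminf_{r\to\infty}\frac1r\int_0^{2\pi}\ln^+\left|\frac{\phi_1(r\E^{\I\theta},c_1)}{\phi_2(r\E^{\I\theta},c_2)}\right|d\theta=0 .
\end{align*}
All three uniqueness criteria above follow from this one, the last without any assumption on the spectra (Corollary~\ref{corRays}).
The condition is optimal, since uniqueness fails in examples for which the limit exists and is an arbitrarily small positive number (Theorem~\ref{thmCounter}).

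These examples have eigenfunctions of high energy which are trapped near the left endpoint.
If trapping is excluded, much more is true.
Two solutions of finite order with the same spectral measure then either belong to the same operator up to a shift, or $\ln|\phi_1/\phi_2|$ behaves like a nonzero multiple of $\im z^{d/2}$ for an odd integer $d\geq3$ (Theorem~\ref{thmOdd}).
Thus uniqueness persists up to order $3/2$ and minimal type.
For potentials which are monotone near $a=-\infty$, this covers all those with $q(x)/|x|\to\infty$, whereas uniqueness fails for linear potentials.
If both endpoints of one operator are non-trapping, then no condition on the potential of the other is needed (Corollary~\ref{corAll}).

Section~\ref{secdB} contains a new version of the ordering theorem.
It starts from two ideas in de Branges' own proof: a pair of entire functions is built from Cauchy transforms, and Carleman's method is applied to the sets where they are large.
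(For extensions of the ordering theorem to measures with nonreal support, see Abakumov, Baranov and Belov \cite{ABB}.)
Our additional observation is that these two functions recover, up to logarithmic errors, the positive and the negative part of a single harmonic function.
Non-trapping endpoints are introduced in Section~\ref{secS} and the uniqueness theorems are proved in Section~\ref{secU}.
Section~\ref{secA} applies them to confining potentials and Section~\ref{secC} contains the counterexamples.

Throughout, $C$ denotes positive constants which may change from line to line, $t^\pm=\max(\pm t,0)$, and $dA$ is area measure.

\section{Ordering of de Branges spaces}\label{secdB}

We follow the conventions of \cite{E} and write $F^\#(z)=F(z^\ast)^\ast$.
An analytic function in the upper half-plane $\C^+$ has bounded type if it is a quotient of bounded analytic functions.
An entire function $E$ with $|E|>|E^\#|$ in $\C^+$ is called a de Branges function.
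Its space $B$ consists of the entire functions $F$ for which $F/E$ and $F^\#/E$ belong to the Hardy space $H^2(\C^+)$, with $\|F\|^2=\pi^{-1}\int_\R|F/E|^2d\lambda$.

Errors will be measured by the function
\begin{align*}
 \ell(z)=\ln\frac{2+|z|^2}{|\im z|}\geq\max(1,\ln|z|),\quad z\in\C\backslash\R,
\end{align*}
whose means over the circle $|z|=r$ and the disc $|z|<r$ are $O(\ln r)$ as $r\to\infty$.
For a complex measure $\nu$ on $\R$ with $\int(1+t^2)^{-1}d|\nu|<\infty$, the Cauchy transform
\begin{align*}
 \cC\nu(z)=\int_\R\left(\frac1{t-z}-\frac t{1+t^2}\right)d\nu(t)
\end{align*}
is of bounded type in $\C^+$ and satisfies
\begin{align}\label{eqCauchy}
 |\cC\nu(z)|\leq\left(|z|+\frac{1+|z|^2}{\dist(z,\supp\nu)}\right)\int_\R\frac{d|\nu|(t)}{1+t^2}.
\end{align}
In particular, Cauchy transforms and Herglotz functions are $O(\E^{\ell})$.

Suppose that $E$ has no real zeros and that $B$ is isometrically embedded in $L^2(\R;\rho)$.
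By \cite[Theorem~32]{dB} (see also \cite{Al}), the measure $\mu=|E|^2\rho$ satisfies $\int(1+t^2)^{-1}d\mu<\infty$ and there is an analytic function $S$ with $|S|\leq1$ in $\C^+$ such that the Herglotz function
\begin{align*}
 N=\I\,\frac{E+SE^\#}{E-SE^\#}
\end{align*}
differs from $\cC\mu$ by a real polynomial of degree at most one.
Extend $N$ to the lower half-plane by $N(z^\ast)=N(z)^\ast$ and put $\Psi=(N+\I)/E$.
Since $N-\I=(N+\I)SE^\#/E$ in $\C^+$, we have
\begin{align}\label{eqPsi}
 \Psi(z^\ast)=\big(S(z)\Psi(z)\big)^\ast,\quad z\in\C^+ .
\end{align}
Thus $\Psi$ is analytic in $\C\backslash\R$, and $N=-\I$ at all zeros of $E$.

For the rest of this section, $E_1$ and $E_2$ are de Branges functions without real zeros whose spaces $B_1$, $B_2$ are isometrically embedded in the same space $L^2(\R;\rho)$.
We put $Q=E_1/E_2$ and $u=\ln|Q|$, so that $u$ is harmonic in $\C^+$.

\begin{lemma}\label{lemV}
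If $Q$ is not of bounded type in $\C^+$, then there are continuous subharmonic functions $V_\pm\geq0$ on $\C$ with $V_\pm(z^\ast)=V_\pm(z)$ and the following properties.
\begin{enumerate}
\item $|V_\pm-u^\pm|\leq C\ell$ in $\C^+$.
\item If $\im z\geq1$ and $V_\pm(z)>0$, then $\pm u(z)>0$.
\item The maxima $M_\pm(r)=\max_{|z|\leq r}V_\pm(z)$ satisfy $M_\pm(r)/\ln r\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it suffices to construct $V_+$.
Since $2|Q|\mu_2\leq\mu_1+\mu_2$, we may define
\begin{align*}
 f=E_1\Psi_2-\cC(Q\mu_2)=Q\,(N_2+\I)-\cC(Q\mu_2),
\end{align*}
which is analytic in $\C\backslash\R$.
Near a point of a bounded open interval $I$, the function $Q$ is analytic and $f$ differs by an analytic function from
\begin{align*}
 \int_I\frac{Q(z)-Q(t)}{t-z}\,d\mu_2(t).
\end{align*}
Hence $f$ is entire.
It is not a polynomial, since otherwise $Q=(f+\cC(Q\mu_2))/(N_2+\I)$ would be of bounded type.

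In $\C^+$ we have $1\leq|N_2+\I|\leq C\E^\ell$ and, by \eqref{eqPsi}, also $|E_1\Psi_2|(z^\ast)\leq|E_1\Psi_2|(z)$.
Therefore $\Phi=\max(|f|,|f^\#|)$ satisfies
\begin{align}\label{eqPhi}
 |Q|-C\E^\ell\leq\Phi\leq C(1+|Q|)\E^\ell\quad\text{in }\C^+.
\end{align}
Put $V_+(z)=(\ln\Phi(z)-2\ln^+|z|-C_0)^+$.
For large $C_0$ this function vanishes when $|z|\leq2$ and so is subharmonic on $\C$.
Property (i) follows from \eqref{eqPhi}, and (iii) holds because $f$ is transcendental.
If $\im z\geq1$ and $u(z)\leq0$, then $\Phi(z)\leq C|z|^2$ by \eqref{eqPhi}, which gives (ii) for large $C_0$.
\end{proof}

\begin{theorem}\label{thmOrder}
If
\begin{align}\label{eqLiminfQ}
 \liminf_{r\to\infty}\frac1r\int_0^\pi\ln^+|Q(r\E^{\I\theta})|\,d\theta=0,
\end{align}
then $Q$ is of bounded type in $\C^+$. Consequently, $B_1\subseteq B_2$ or $B_2\subseteq B_1$.
\end{theorem}

\begin{proof}
The second claim follows from the first by \cite[Theorem~35]{dB}.
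Suppose that $Q$ is not of bounded type and let $V_\pm$ be as in Lemma~\ref{lemV}.
We first show that
\begin{align}\label{eqProduct}
 M_+(r)M_-(r)\geq r^2/C
\end{align}
for large $r$.
Let $\theta_\pm(t)$ be the angular measure of the part of the circle $|z|=t$ where $V_\pm>0$, with $\theta_\pm(t)=\infty$ if this is the whole circle.
The Carleman--Tsuji estimate for harmonic measure \cite[Theorem~III.67]{Ts}, combined with the maximum principle, gives
\begin{align*}
 \ln M_\pm(r)\geq\pi\int_{t_0}^{r/2}\frac{dt}{t\,\theta_\pm(t)}-C
\end{align*}
for some $t_0\geq4$ and all large $r$.
By (ii), the two parts of the circle overlap only in the strip $|\im z|<1$, that is, in angular measure at most $2\pi/t$.
If neither is the whole circle, then $\theta_++\theta_-\leq2\pi(1+1/t)$.
If one is the whole circle, then the other has measure at most $2\pi/t$.
In both cases $\pi/\theta_++\pi/\theta_-\geq2-2/t$, and \eqref{eqProduct} follows.

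Now let $r$ be large and put $M=M_+(10r)$.
If $V_+$ vanishes at all points with $|z|=2r$ and $|\im z|\geq r/15$, then majorization by the Poisson integral yields
\begin{align}\label{eqCaseA}
 M_+(r)\leq\frac{3}{2\pi}\cdot4\arcsin\Big(\frac1{30}\Big)M\leq\frac M{10}.
\end{align}
Otherwise, (ii) provides a point $z_0$ with $|z_0|=2r$, $\im z_0\geq r/15$ and $u(z_0)>0$.
By (i) and (iii), the harmonic function $2M-u$ is positive on $\{|z|<10r,\ \im z>r/30\}$, so Harnack's inequality gives $-u(3\I r)\leq CM$.
For $0<y<2r$, property (i) shows that the harmonic function
\begin{align*}
 M+C\ln\frac{2+100r^2}{y}-u
\end{align*}
majorizes $u^-$ on the closed upper half-disc with center $\I y$ and radius $8r$.
The harmonic measure of this half-disc at $3\I r$ has density at least $1/(Cr)$ on the segment $[-2r,2r]+\I y$. Hence
\begin{align*}
 \int_{-2r}^{2r}u^-(x+\I y)\,dx\leq Cr\left(M+\ln\frac{2+100r^2}{y}\right).
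\end{align*}
Integrating over $y$ and using (i), (iii) and the symmetry of $V_-$, we get
\begin{align*}
 M_-(r)\leq\frac1{\pi r^2}\int_{|z|<2r}V_-\,dA\leq CM.
\end{align*}
Together with \eqref{eqProduct} and $M_+(r)\leq M$, this shows $M\geq r/C$.

In view of \eqref{eqCaseA}, we have in either case
\begin{align*}
 \frac{M_+(10r)}{10r}\geq\min\left(\frac1C,\frac{M_+(r)}r\right)
\end{align*}
for all large $r$, with $C$ independent of $r$.
By induction, $M_+(r)/r$ is bounded away from zero for large $r$.
This contradicts \eqref{eqLiminfQ}, since
\begin{align*}
 M_+(r/2)\leq\frac3{2\pi}\int_0^{2\pi}V_+(r\E^{\I\theta})\,d\theta\leq\frac3\pi\int_0^\pi u^+(r\E^{\I\theta})\,d\theta+C\ln r. &\qedhere
\end{align*}
\end{proof}

Condition \eqref{eqLiminfQ} covers the hypotheses of both de Branges and Kotani.
If $E_1$ and $E_2$ have exponential type zero, it holds by Jensen's formula.
If $Q$ is of bounded type, then after possibly interchanging $E_1$ and $E_2$, Nevanlinna's factorization shows that $u$ is majorized by the Poisson integral of $u^+|_\R$. Thus
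\begin{align*}
 \int_{\C^+\cap\{|z|<r\}}u^+dA\leq Cr^3\int_\R\frac{u^+(t)}{r^2+t^2}\,dt=o(r^3),
\end{align*}
which implies \eqref{eqLiminfQ}.

\section{Schr\"odinger operators and non-trapping endpoints}\label{secS}

Let $H$ be as in the introduction.
We assume throughout that $\phi(z,\cdot\,)$ is, for every $z\in\C$, a nontrivial solution of $\tau\phi=z\phi$ which is square integrable near $a$ and satisfies the boundary condition there, if any, and that $\phi(\,\cdot\,,c)$ and $\phi'(\,\cdot\,,c)$ are real entire for $c\in(a,b)$.
The spectral measure $\rho$ is the measure for which
\begin{align*}
 \hat f(\lambda)=\int_a^b\phi(\lambda,x)f(x)\,dx
\end{align*}
extends to a unitary map from $L^2(a,b)$ onto $L^2(\R;\rho)$ that takes $H$ to multiplication by $\lambda$.

Fix $c\in(a,b)$. According to \cite[Section~3]{E},
\begin{align*}
 E(z)=\phi(z,c)+\I\phi'(z,c)
\end{align*}
is a de Branges function without real zeros, its space is isometrically embedded in $L^2(\R;\rho)$, and its reproducing kernel satisfies $K(\lambda,\lambda)=\int_a^c\phi(\lambda,x)^2dx$ for real $\lambda$.
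Since $-\phi'(\,\cdot\,,c)/\phi(\,\cdot\,,c)$ is a Herglotz function, we have
\begin{align}\label{eqEphi}
 0\leq\ln|E(z)|-\ln|\phi(z,c)|\leq C\ell(z),\quad z\in\C^+.
\end{align}
By the order of $\phi$ we mean the order of $E$.
The zeros of $\phi(\,\cdot\,,c)$ form the spectrum of the restriction $H_c$ of $H$ to $(a,c)$ with a Dirichlet condition at $c$.
A solution of finite order exists if and only if this spectrum has finite convergence exponent \cite[Section~3]{ET}.
If $H_c$ is bounded from below, then $n(r)$ denotes the number of its eigenvalues in $(-\infty,r]$.

Our first lemma holds for all potentials. As before, $\mu=|E|^2\rho$.

\begin{lemma}\label{lemMass}
Let $L$ be sufficiently large and $J_m=[m^2L^2,(m+1)^2L^2]$.
Then $1/C\leq\mu(J_m)\leq Cm^4$ for all large integers $m$.
\end{lemma}

\begin{proof}
The upper bound follows from $\int(1+t^2)^{-1}d\mu<\infty$.
Fix $c'\in(c,b)$ and a nonzero real function $\chi\in C_c^\infty(c,c')$.
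Let $\lambda_0$ be the midpoint of $J_m$ and let $y$ solve $\tau y=\lambda_0y$ with $y(c)=1$, $y'(c)=0$.
On $[c,c']$ we have $y(x)=\cos(\sqrt{\lambda_0}(x-c))+o(1)$ and $y'=O(\sqrt{\lambda_0})$.
Hence $w=\chi y$ satisfies
\begin{align*}
 \|(H-\lambda_0)w\|=\|2\chi'y'+\chi''y\|\leq C_1\sqrt{\lambda_0}\,\|w\|
\end{align*}
for large $\lambda_0$, with $C_1$ independent of $L$.
Outside of $J_m$ we have $|\lambda-\lambda_0|\geq L\sqrt{\lambda_0}/2$, so that $\int_{J_m}|\hat w|^2d\rho\geq\|w\|^2/2$ if $L\geq3C_1$.
On the other hand, $|\phi(\lambda,x)|\leq C|E(\lambda)|$ for $\lambda\geq1$ and $x\in[c,c']$.
Thus $|\hat w|\leq C\|w\||E|$ on $J_m$, which gives the lower bound.
\end{proof}

Given $\kappa>0$, we say that the endpoint $a$ has \emph{trapping exponent at most $\kappa$} if $H_c$ is bounded from below and
\begin{align}\label{eqNT}
 \int_a^c\phi(\lambda,x)^2dx\leq\E^{C\lambda^\kappa}\big(\phi(\lambda,c)^2+\phi'(\lambda,c)^2\big),\quad\lambda\geq1.
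\end{align}
We call $a$ \emph{non-trapping} if this holds for some $\kappa<1/2$.
The condition does not depend on the normalization of $\phi$.
Nor does it depend on $c$, because for $\lambda\geq1$ and real solutions $y$, the quantity $y^2+y'^2/\lambda$ changes by at most a constant factor on a bounded interval on which $q$ is integrable.
For the same reason, regular endpoints are non-trapping.
We call $b$ non-trapping if the reflected operator admits a solution as above and has a non-trapping left endpoint.

If we write $\phi(\lambda,c)=|E(\lambda)|\sin\vartheta(\lambda)$ and $\phi'(\lambda,c)=|E(\lambda)|\cos\vartheta(\lambda)$ with continuous $\vartheta$, then the Lagrange identity gives
\begin{align}\label{eqAngle}
 \frac{d\vartheta}{d\lambda}=\frac{K(\lambda,\lambda)}{|E(\lambda)|^2}.
\end{align}
Thus \eqref{eqNT} keeps the Dirichlet and Neumann eigenvalues on $(a,c)$ apart.
A polynomial separation of these eigenvalues appears, for a different purpose, in \cite[Section~3]{ET}.

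\begin{lemma}\label{lemNT}
Suppose that $a$ has trapping exponent at most $\kappa$.
\begin{enumerate}
\item Every zero $\xi-\I\eta$ of $E$ with $\xi\geq1$ satisfies $\eta\geq\E^{-C\xi^\kappa}$.
\item If $b$ has trapping exponent at most $\kappa$ as well, then $H$ is bounded from below with discrete spectrum. For every large eigenvalue $\lambda$, both $\mu(\{\lambda\})$ and the distance from $\lambda$ to the other eigenvalues are at least $\E^{-C\lambda^\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $F(z)=E(z)/(z-\xi+\I\eta)$ lies in the de Branges space of $E$ and $\|F\|^2=1/\eta$.
Hence $|E(\xi)|^2/\eta^2=|F(\xi)|^2\leq K(\xi,\xi)/\eta$, which proves (i).

The first claim in (ii) holds because a Dirichlet condition at $c$ changes the resolvent by rank one.
At an eigenvalue, the solutions belonging to the two endpoints are proportional.
Adding \eqref{eqNT} for both endpoints therefore gives the bound for $\mu(\{\lambda\})=|E(\lambda)|^2/\|\phi(\lambda,\cdot\,)\|^2$.
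Finally, the difference of the angles $\vartheta$ of these two solutions is strictly monotone and changes by $\pi$ between consecutive eigenvalues.
By \eqref{eqAngle} its derivative is at most $2\E^{C\lambda^\kappa}$ in modulus.
\end{proof}

\section{Uniqueness of the inverse problem}\label{secU}

Let $H_1$, $H_2$ be operators on $(a_1,b_1)$, $(a_2,b_2)$ as in Section~\ref{secS}.
We fix points $c_j\in(a_j,b_j)$, label all associated objects with a subscript, and abbreviate $\phi_j(z)=\phi_j(z,c_j)$.
The operators are \emph{equal up to a shift} if some translation maps $(a_1,b_1)$ onto $(a_2,b_2)$ and carries $q_1$ to $q_2$ and $H_1$ to $H_2$.
We will use \cite[Theorem~4.1]{E} in the following form: if $\rho_1=\rho_2$ and $E_1/E_2$ is of bounded type in $\C^+$, then $H_1$ and $H_2$ are equal up to a shift.
The factor $\E^g$ admitted there can be absorbed into $\phi_1$, so we omit it.

\begin{theorem}\label{thmMain}
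Suppose that
\begin{align}\label{eqLiminf}
 \liminf_{r\to\infty}\frac1r\int_0^{2\pi}\ln^+\left|\frac{\phi_1(r\E^{\I\theta})}{\phi_2(r\E^{\I\theta})}\right|d\theta=0 .
\end{align}
If $\rho_1=\rho_2$, then $H_1$ and $H_2$ are equal up to a shift.
\end{theorem}

\begin{proof}
By \eqref{eqEphi}, condition \eqref{eqLiminf} is equivalent to \eqref{eqLiminfQ}.
Hence $E_1/E_2$ is of bounded type by Theorem~\ref{thmOrder}.
\end{proof}

If $\rho_1=\rho_2$ but the operators are not equal up to a shift, then Lemma~\ref{lemV} applies.
By \eqref{eqEphi} and symmetry, the functions obtained there satisfy
\begin{align}\label{eqVphi}
 \Big|V_\pm-\big(\ln|\phi_1/\phi_2|\big)^\pm\Big|\leq C\ell\quad\text{in }\C\backslash\R.
\end{align}
If $\phi_1$ and $\phi_2$ have order at most $s$, then Jensen's formula shows that the circular means of $V_\pm$, and hence also $M_\pm(r)$, are $O(r^{s+\varepsilon})$ for every $\varepsilon>0$.

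\begin{corollary}\label{corRays}
Suppose that $\phi_1$, $\phi_2$ have order at most $s$, where $s\geq1$, and that $\ln^+|\phi_1(z)/\phi_2(z)|=o(|z|)$ along finitely many nonreal rays which cut the plane into sectors of opening less than $\pi/s$.
If $\rho_1=\rho_2$, then $H_1$ and $H_2$ are equal up to a shift.
\end{corollary}

\begin{proof}
Otherwise \eqref{eqVphi} shows that $V_+(z)=o(|z|)$ along the rays.
In a sector with bisector $\arg z=\theta_0$, the function $V_+(z)-\varepsilon\re(\E^{-\I\theta_0}z)$ is then bounded from above for every $\varepsilon>0$, by the Phragm\'en--Lindel\"of principle.
Thus $M_+(r)=o(r)$ and \eqref{eqLiminf} holds, contradicting Theorem~\ref{thmMain}.
\end{proof}

For non-trapping endpoints, we are able to say exactly how the quotient of two solutions of finite order has to grow when uniqueness fails.

\begin{theorem}\label{thmOdd}
Suppose that $\phi_1$, $\phi_2$ have finite order, that $a_1$ is non-trapping, and that at least one of $a_2$ and $b_1$ is non-trapping.
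If $\rho_1=\rho_2$, then either $H_1$ and $H_2$ are equal up to a shift, or there are an odd integer $d\geq3$ and a real $\gamma\neq0$ such that, as $r\to\infty$,
\begin{align}
 \ln\left|\frac{\phi_1(r\E^{\I\theta})}{\phi_2(r\E^{\I\theta})}\right|&=\gamma\,r^{d/2}\sin\frac{d\theta}2+o(r^{d/2}),\quad\theta\in(0,2\pi),\label{eqOdd1}\\
 \int_1^r\frac{n_1(t)-n_2(t)}t\,dt&=\frac{2\gamma}{\pi d}\,r^{d/2}+o(r^{d/2}).\label{eqOdd2}
\end{align}
In particular, the operators are equal up to a shift if $n_1(r)-n_2(r)=o(r^{3/2})$.
\end{theorem}

Note that $n_2$ is well defined.
Indeed, if $b_1$ is non-trapping, then $H_1$ is bounded from below, and hence so are $H_2$ and its restriction to $(a_2,c_2)$.
The proof requires two lemmas.
The first one shows that $u=\ln|E_1/E_2|$ is small on a sequence of tiny discs along the positive axis.
We fix $\kappa\in(0,1/2)$ which is admissible for both non-trapping endpoints, and $L$ such that Lemma~\ref{lemMass} applies to both operators.

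\begin{lemma}\label{lemHoles}
Under the assumptions of Theorem~\ref{thmOdd}, including $\rho_1=\rho_2$, there are points $t_m\in J_m$ such that for all large $m$
\begin{align*}
 |u(z)|\leq Cm^{2\kappa}\quad\text{whenever}\quad|z-t_m|\leq\E^{-Cm^{2\kappa}}.
\end{align*}
\end{lemma}

\begin{proof}
Let $Z$ be the zero set of $E_1E_2$. Hadamard's factorization gives
\begin{align*}
 |\nabla u(z)|\leq C(1+|z|)^C\big(1+\dist(z,Z)^{-1}\big).
\end{align*}
Hence it suffices to find $t_m\in J_m$ with $|u(t_m)|\leq Cm^{2\kappa}$ and $\dist(t_m,Z)\geq\E^{-Cm^{2\kappa}}$.
Observe that $\mu_1=\E^{2u}\mu_2$.

First let $a_2$ be non-trapping.
Lemma~\ref{lemMass} gives $\min_{J_m}u\leq C\ln m$ and $\max_{J_m}u\geq-C\ln m$, so that $|u(t_m)|\leq C\ln m$ for some $t_m\in J_m$.
The distance to $Z$ is controlled by Lemma~\ref{lemNT}~(i).

Now let $b_1$ be non-trapping.
By Lemma~\ref{lemNT}~(ii), both measures are supported on the eigenvalues of $H_1$, of which $J_m$ contains at most $\E^{Cm^{2\kappa}}$.
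By Lemma~\ref{lemMass}, one of them, say $t_m$, satisfies $\mu_2(\{t_m\})\geq\E^{-Cm^{2\kappa}}$.
The same bound holds for $\mu_1(\{t_m\})$ and both masses are at most $Cm^4$, so that $|u(t_m)|\leq Cm^{2\kappa}$.
Moreover, \eqref{eqCauchy} and the separation of the eigenvalues give
\begin{align*}
 \left|N_j(z)-\frac{\mu_j(\{t_m\})}{t_m-z}\right|\leq\E^{Cm^{2\kappa}},\quad0<|z-t_m|\leq\E^{-Cm^{2\kappa}}.
\end{align*}
Thus $|N_j|>1$ on a smaller punctured disc of the same form.
Since $N_j=-\I$ at the zeros of $E_j$, this disc does not meet $Z$.
\end{proof}

The second lemma is a standard variant of the Poisson representation.
We write $D_R=\{k\in\C^+:|k|<R\}$.

\begin{lemma}\label{lemPoisson}
Let $w$ be harmonic near the closed upper half-plane and let $\int_{D_R}|w|\,dA$ grow at most polynomially.
If $\int_{-R}^R|w(t)|\,dt=O(R^{1+\beta})$ for some non-integer $\beta>0$, then there is a real polynomial $P$ with
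\begin{align*}
 \int_{D_R}|w-\im P|\,dA=O(R^{2+\beta}).
\end{align*}
\end{lemma}

\begin{proof}
With $p=\lfloor\beta\rfloor$, the function
\begin{align*}
 w_0(k)=\frac1\pi\im\int_\R\Bigg(\frac1{t-k}-\mathbf 1_{\{|t|\geq1\}}\sum_{j=0}^p\frac{k^j}{t^{j+1}}\Bigg)w(t)\,dt
\end{align*}
is harmonic in $\C^+$ and has the same continuous boundary values as $w$.
Let $k\in D_R$.
For $|t|>2R$ the kernel is at most $2R^{p+1}|t|^{-p-2}$ in modulus, so this range contributes $O(R^\beta)$, by dyadic summation.
The terms of the sum, integrated over $1\leq|t|\leq2R$, also contribute $O(R^\beta)$.
Since $\int_{D_R}|t-k|^{-1}dA(k)\leq CR$, we obtain $\int_{D_R}|w_0|\,dA=O(R^{2+\beta})$.
By reflection, $w-w_0$ extends to a harmonic function of polynomial growth on $\C$ which vanishes on $\R$, and so has the form $\im P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmOdd}]
Suppose that the operators are not equal up to a shift.
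Choose a real rational function $G$ with only real zeros and poles such that $G\phi_1/\phi_2$ has no zeros or poles in $(-\infty,0]$, and put
\begin{align*}
 v(k)=\ln\left|G(k^2)\frac{\phi_1(k^2)}{\phi_2(k^2)}\right|,\qquad U_\pm(k)=V_\pm(k^2),\qquad U=U_++U_- .
\end{align*}
Then $v$ is harmonic in $\C^+$ with $v(-k^\ast)=v(k)$, and $U_\pm$ are subharmonic on $\C$ and symmetric in both axes.
Since $|\ln|G||\leq C\ell$, we infer from \eqref{eqVphi} that
\begin{align}\label{eqUv}
 |U_\pm(k)-v^\pm(k)|\leq C\ell(k^2).
\end{align}
Let $M(R)=\max_{|k|\leq R}U(k)$ and $\sigma=\limsup_{R\to\infty}\ln M(R)/\ln R$.
This number is finite, and $\sigma\geq2$ because \eqref{eqLiminf} fails.
As $\kappa<1/2$, we may fix a non-integer $\beta$ with
\begin{align*}
 \sigma-1+2\kappa<\beta<\sigma .
\end{align*}

We first estimate $v$ on the line $\im k=1$.
Put $k_m=\sqrt{t_m}\in[mL,(m+1)L]$.
By Lemma~\ref{lemHoles} and Lemma~\ref{lemV}~(i), the mean of $U$ over a circle with center $k_m$ and radius $\E^{-Cm^{2\kappa}}$ is $O(m^{2\kappa})$.
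Here we use that $\ell(k^2)\leq C\ln m-\ln|\im k|$ on this circle.
Let $\nu$ be the Riesz measure of $U$ and $\Delta_m$ the closed disc with center $k_m$ and radius $2L+2$.
By Jensen's formula, the mean of $U$ over $\partial\Delta_m$ is at most $Cm^{2\kappa}(1+\nu(\Delta_m))$.
Majorization by the Poisson integral then gives
\begin{align*}
 U(t+\I)\leq Cm^{2\kappa}\big(1+\nu(\Delta_m)\big),\quad t\in[mL,(m+1)L].
\end{align*}
The discs $\Delta_m$ have bounded overlap, and $\nu(\{|k|\leq R\})\leq M(\E R)$, again by Jensen's formula.
Summing over $m$ and using \eqref{eqUv} and symmetry, we obtain
\begin{align*}
 \int_{-R}^R|v(t+\I)|\,dt\leq CR^{2\kappa}\big(R+M(2\E R)\big)+CR\ln R=O(R^{1+\beta}).
\end{align*}

Next, \eqref{eqUv} shows that $\int_{D_R}|v|\,dA=O(R^{2+\sigma+\varepsilon})$ for every $\varepsilon>0$.
Hence Lemma~\ref{lemPoisson} applies to $w(k)=v(k+\I)$ and yields a polynomial $P$ of degree at most $\sigma$.
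The integral of $|v|$ over the part of $D_R$ with $\im k<1$ is $O(R^{1+\sigma+\varepsilon})$, so that
\begin{align}\label{eqvP}
 \int_{D_R}|v(k)-\im P(k-\I)|\,dA(k)=O(R^{2+\beta}).
\end{align}
If the degree of $P$ were less than $\sigma$, then \eqref{eqUv} and \eqref{eqvP} would give
\begin{align*}
 M(R)\leq\frac2{\pi R^2}\int_{D_{2R}}U\,dA=O(R^{\sigma'})
\end{align*}
for some $\sigma'<\sigma$, contrary to the definition of $\sigma$.
Thus $P$ has degree $d=\sigma\geq2$.
If $\gamma$ is its leading coefficient, then by \eqref{eqvP}
\begin{align}\label{eqBlow}
 R^{-d}v(Rk)\to\gamma\im k^d,\quad R\to\infty,
\end{align}
in $L^1$ on every bounded subset of $\C^+$.
The symmetry $v(-k^\ast)=v(k)$ forces $d$ to be odd.
Since $v$ is harmonic, the convergence is also locally uniform in $\C^+$, which proves \eqref{eqOdd1}.

Finally, let $I_\pm(R)$ be the mean of $U_\pm$ over $|k|=R$.
By \eqref{eqUv} and \eqref{eqBlow},
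\begin{align*}
 R^{-d}I_\pm(Rs)\to\frac{s^d}\pi\int_0^\pi(\gamma\sin d\theta)^\pm\,d\theta
\end{align*}
in $L^1_{\mathrm{loc}}(0,\infty)$ as functions of $s$.
These functions are nondecreasing and the limit is continuous, so the convergence holds at $s=1$.
By \eqref{eqVphi} and Jensen's formula, the left-hand side of \eqref{eqOdd2} equals $I_+(\sqrt r)-I_-(\sqrt r)+O(\ln r)$, and \eqref{eqOdd2} follows.
\end{proof}

In the next result, no assumption is made on the interval, the potential or the boundary conditions of $H_2$.

\begin{corollary}\label{corAll}
Suppose that both endpoints of $H_1$ are non-trapping and that $H_1$ has $o(r^{3/2})$ eigenvalues below $r$.
If $\phi_1$, $\phi_2$ have finite order and $\rho_1=\rho_2$, then $H_1$ and $H_2$ are equal up to a shift.
\end{corollary}

\begin{proof}
The operators are unitarily equivalent, and a Dirichlet condition at $c_j$ changes the resolvent by rank one.
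Hence $n_j(r)=o(r^{3/2})$ for $j=1,2$.
\end{proof}

This applies to every regular problem on a compact interval.
In particular, a solution of infinite order is unavoidable in the counterexample of \cite[Section~4]{E}.

\section{Confining potentials}\label{secA}

Let $a=-\infty$.
We call $q$ \emph{confining} at $-\infty$ if $q=q_0+p$ on some interval $(-\infty,c]$ with $c\leq-1$, where $q_0$ is locally absolutely continuous and nonincreasing, $q_0(x)\geq|x|^\alpha$ for some $\alpha>0$, and one of the following conditions holds.
\begin{enumerate}
\item[(a)] $p=0$.
\item[(b)] $q_0$ is convex and $|p(x)|\leq C|x|^\beta$, where $0\leq\beta<\alpha-1$.
\end{enumerate}
We write $X(s)$ for the length of the set $\{x<c:q_0(x)\leq s\}$.
Potentials which are confining at $+\infty$ are defined by reflection.

\begin{lemma}\label{lemConf}
If $q$ is confining at $-\infty$, then this endpoint is non-trapping and
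\begin{align}\label{eqWeyl}
 n(\lambda)=\frac1{2\pi}\int_0^\lambda\frac{X(s)}{\sqrt{\lambda-s}}\,ds+o(\sqrt\lambda),\quad\lambda\to\infty .
\end{align}
In particular, there is a solution of finite order.
In case (a), the factor $\E^{C\lambda^\kappa}$ in \eqref{eqNT} may be replaced with $C\lambda^C$.
\end{lemma}

\begin{proof}
Since $q(x)\to\infty$ as $x\to-\infty$, the operator $H_c$ is bounded from below with discrete spectrum.
Let $\lambda$ be large.
Put $\delta=\lambda^{-2/\alpha}$ in case (a) and $\delta=C_1\lambda^{\beta/\alpha}$ in case (b), and choose $x_\ast$ with $q_0(x_\ast)=\lambda+\delta$, so that $|x_\ast|\leq(2\lambda)^{1/\alpha}$.
In case (b) we have $|p|\leq Cq_0^{\beta/\alpha}$.
Hence, if $C_1$ is large enough, in both cases $|p|\leq\delta/2$ on $[x_\ast,c]$ and $q-\lambda\geq\delta/2$ on $(-\infty,x_\ast]$.
By comparison, $\phi=\phi(\lambda,\cdot\,)$ has no zeros in $(-\infty,x_\ast]$ and
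\begin{align}\label{eqDecay}
 |\phi(x)|\leq|\phi(x_\ast)|\,\E^{-\sqrt{\delta/2}\,(x_\ast-x)},\quad x\leq x_\ast .
\end{align}

On $[x_\ast,c]$ put $\omega=\sqrt{\lambda+2\delta-q_0}\geq\sqrt\delta$ and $I=\int_{x_\ast}^c\delta/\omega\,dx$.
In case (a) we have $I\leq\sqrt\delta\,|x_\ast|=O(1)$.
In case (b), convexity gives
\begin{align*}
 \omega(x)^2\geq q_0(x_\ast)-q_0(x)\geq(\lambda-q_0(c))\frac{x-x_\ast}{c-x_\ast},
\end{align*}
so that $I\leq C\delta|x_\ast|/\sqrt\lambda\leq C\lambda^{(\beta+1)/\alpha-1/2}$.
Thus $I=O(\lambda^\kappa)$ for some $\kappa\in(0,1/2)$ in both cases.

The Pr\"ufer variables defined by $\omega\phi=R\sin\psi$ and $\phi'=R\cos\psi$ satisfy
\begin{align*}
 \frac{R'}R&=\frac{p+2\delta}\omega\sin\psi\cos\psi+\frac{\omega'}\omega\sin^2\psi, &
 \psi'&=\omega-\frac{p+2\delta}\omega\sin^2\psi+\frac{\omega'}\omega\sin\psi\cos\psi .
\end{align*}
As $\omega'\geq0$, the first equation yields $R\leq\E^{3I}R(c)$ on $[x_\ast,c]$.
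Together with \eqref{eqDecay}, this gives $\int_{-\infty}^c\phi^2dx\leq C\lambda^C\E^{6I}|E(\lambda)|^2$, which proves both claims about \eqref{eqNT}.
By oscillation theory, $n(\lambda)$ is the number of zeros of $\phi$ in $(x_\ast,c]$.
The second equation therefore yields
\begin{align*}
 \pi n(\lambda)=\int_{x_\ast}^c\omega\,dx+O(I+\ln\lambda)=\int_{-\infty}^c\sqrt{(\lambda-q_0)^+}\,dx+O(I+\ln\lambda),
\end{align*}
where we used $0\leq\omega-\sqrt{(\lambda-q_0)^+}\leq2\delta/\omega$.
This is \eqref{eqWeyl} by Fubini's theorem.
\end{proof}

\begin{theorem}\label{thmConf}
Suppose that $\phi_1$, $\phi_2$ have finite order and that one of the following conditions holds.
\begin{enumerate}
\item Both potentials are confining at $-\infty$ and $X_1(s)-X_2(s)=o(s)$ as $s\to\infty$.
\item The potential $q_1$ is confining at $\pm\infty$ and $q_1(x)/|x|\to\infty$ as $|x|\to\infty$.
\end{enumerate}
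If $\rho_1=\rho_2$, then $H_1$ and $H_2$ are equal up to a shift.
\end{theorem}

\begin{proof}
In case (i), \eqref{eqWeyl} gives $n_1(r)-n_2(r)=o(r^{3/2})$ and Theorem~\ref{thmOdd} applies.
In case (ii), we have $X(s)=o(s)$ at both endpoints of $H_1$.
By \eqref{eqWeyl}, $H_1$ has $o(r^{3/2})$ eigenvalues below $r$ and Corollary~\ref{corAll} applies.
\end{proof}

The condition on $X_1-X_2$ holds whenever $q_1(x)/|x|$ and $q_2(x)/|x|$ have the same limit in $(0,\infty]$ as $x\to-\infty$.
In particular, it is automatic for superlinear potentials, which need not be close to each other in any sense.
Part (ii) applies to the harmonic oscillator $q_1(x)=x^2$, where the parabolic cylinder function $D_{(z-1)/2}(-\sqrt2x)$ is a solution of order one.
Up to a shift, it is thus the only Schr\"odinger operator which has the spectral measure
\begin{align*}
 \frac1{\sqrt\pi}\sum_{m=0}^\infty\frac{\delta_{2m+1}}{m!}
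\end{align*}
with respect to a solution of finite order.

The exponent $3/2$ cannot be improved.
For $A>0$, the Stark potential $q(x)=-Ax$ on $\R$ is confining at $-\infty$, and
\begin{align*}
 \phi(z,x)=A^{-1/6}\Ai\big(-A^{1/3}x-A^{-2/3}z\big)
\end{align*}
is a solution of order $3/2$ and finite type.
Convolution with the Airy function is unitary on $L^2(\R)$ because its Fourier transform is unimodular.
A change of variables then shows that $\rho$ is Lebesgue measure for every $A$.
Here $X(s)\sim s/A$ and $n(r)\sim\frac2{3\pi A}r^{3/2}$.
Hence $o(r^{3/2})$ in the last claim of Theorem~\ref{thmOdd} and $o(s)$ in Theorem~\ref{thmConf} cannot be replaced with bounds $\varepsilon r^{3/2}$ and $\varepsilon s$ for any $\varepsilon>0$.

\section{Failure of uniqueness at exponential type}\label{secC}

We will use the Gelfand--Levitan theorem \cite{GL} in the form given in \cite[Section~2.3]{Ma}.
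A measure $\rho$ on $[0,\infty)$ satisfies Parseval's identity for some continuous real potential on $[0,\infty)$ and the solution with $\phi(z,0)=1$, $\phi'(z,0)=h$, for some $h\in\R$, if and only if the following two conditions hold.
First, for nonzero $f\in L^2(0,\infty)$ with compact support, $\int f(x)\cos(\sqrt\lambda x)\,dx$ does not vanish $\rho$-almost everywhere.
Second, the function
\begin{align*}
 x\mapsto\int\frac{1-\cos\sqrt\lambda x}\lambda\,d\rho(\lambda)
\end{align*}
belongs to $C^3[0,\infty)$ and has derivative one at zero.
In this case the minimal operator is nonnegative, so $\tau$ is in the limit-point case at infinity \cite{Ha} and $\rho$ is the spectral measure of the corresponding self-adjoint operator.
Both conditions are clearly preserved upon adding a positive measure on $[0,\infty)$ with finite moments of all orders.

\begin{theorem}\label{thmCounter}
Let $\varepsilon>0$ and $\kappa\in(1/2,1)$.
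There are operators $H_1$ on $(-\infty,0)$ and $H_2$ on $(0,\infty)$, both regular at zero, and solutions $\phi_1$, $\phi_2$ with $\rho_1=\rho_2$ such that $\E^{-\varepsilon z}\phi_1$ and $\phi_2$ have order less than one.
Moreover, the left endpoint of $H_1$ has trapping exponent at most $\kappa$.
\end{theorem}

\begin{proof}
For $h=0,1$, let $\Sigma_h\subset[1,\infty)$ be the spectrum and $\rho^h$ the spectral measure for the potential $\E^x$ on $(0,\infty)$ with $\phi(z,0)=1$, $\phi'(z,0)=h$.
The two spectra are disjoint.
Put $\Sigma=\Sigma_0\cup\Sigma_1$ and $d_\lambda=\dist(\lambda,\Sigma\backslash\{\lambda\})$.
Lemma~\ref{lemConf} for the reflected potential shows that $\Sigma$ has $O(\sqrt r\ln r)$ points below $r$.
The polynomial bound in that lemma, together with \eqref{eqAngle}, also gives
\begin{align}\label{eqPoly}
 d_\lambda\geq\lambda^{-C}/C,\qquad\lambda^{-C}/C\leq\rho^h(\{\lambda\})\leq C\lambda^2,\quad\lambda\in\Sigma_h .
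\end{align}

We first construct an entire function $W$ whose zeros will form the common spectrum.
Put $k_\lambda=\lceil\lambda^{1-\kappa}\rceil$ for $\lambda\in\Sigma_0$ and $k_\lambda=0$ for $\lambda\in\Sigma_1$, and let
\begin{align*}
 F(z)=\E^{\varepsilon z}\prod_{\lambda\in\Sigma}\Big(1-\frac z\lambda\Big)^{k_\lambda+1},\qquad
 F_\lambda(z)=\frac{F(z)}{(z-\lambda)^{k_\lambda+1}} .
\end{align*}
The product has $O(r^{3/2-\kappa}\ln r)$ zeros below $r$, and $3/2-\kappa<1$.
At $z=\lambda$, the logarithm of the modulus of a linear factor belonging to $\lambda'\neq\lambda$ is $O(\ln\lambda)$ if $\lambda'\leq2\lambda$, by \eqref{eqPoly}, and $O(\lambda/\lambda')$ otherwise. Hence
\begin{align}\label{eqFl}
 \ln|F_\lambda(\lambda)|=\varepsilon\lambda+o(\lambda).
\end{align}
For $\lambda\in\Sigma_0$ define $\eta_\lambda>0$ by
\begin{align*}
 |F_\lambda(\lambda)|\,k_\lambda!\,\eta_\lambda^{k_\lambda}=\E^{\lambda^\kappa},
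\end{align*}
so that $\ln\eta_\lambda\sim-\varepsilon\lambda^\kappa$ by \eqref{eqFl}.
After decreasing finitely many of these numbers, we may assume $k_\lambda\eta_\lambda\leq d_\lambda/4$.
Put $\eta_\lambda=0$ for $\lambda\in\Sigma_1$.
We split the multiple zeros of $F$ by setting
\begin{align*}
 W(z)=F(z)\prod_{\lambda\in\Sigma_0}\prod_{j=1}^{k_\lambda}\Big(1+\frac{j\eta_\lambda}{\lambda-z}\Big).
\end{align*}
The zeros of $W$ are simple and form the set $\Lambda=\{\lambda+j\eta_\lambda:\lambda\in\Sigma,\ 0\leq j\leq k_\lambda\}$.
Moreover, $\E^{-\varepsilon z}W$ is a multiple of the canonical product over $\Lambda$ and so has order less than one.

Let $z\in[\lambda,\lambda+k_\lambda\eta_\lambda]$.
For $\lambda'\neq\lambda$ we have $|\lambda'-z|\geq3d_{\lambda'}/4$.
Since $\sum k_{\lambda'}^2\eta_{\lambda'}/d_{\lambda'}<\infty$, the factors of the double product with $\lambda'\neq\lambda$ multiply to a number between $1/C$ and $C$.
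The same bounds hold for $F_\lambda(z)/F_\lambda(\lambda)$, because the logarithmic derivative of $F_\lambda$ is polynomially bounded on this exponentially short interval.
Thus, writing $\dot W=dW/dz$, we have up to bounded factors
\begin{align*}
 |\dot W(\lambda+j\eta_\lambda)|\asymp\E^{\lambda^\kappa}\binom{k_\lambda}{j}^{-1}\quad(\lambda\in\Sigma_0),\qquad
 |\dot W(\lambda)|\asymp|F_\lambda(\lambda)|\quad(\lambda\in\Sigma_1).
\end{align*}
As $\kappa>1/2$ implies $k_\lambda=o(\lambda^\kappa)$, this shows
\begin{align}\label{eqWdot}
 \ln|\dot W(t)|\sim t^\kappa\quad(t\in\Lambda\backslash\Sigma_1),\qquad\ln|\dot W(t)|\sim\varepsilon t\quad(t\in\Sigma_1).
\end{align}

Now define two measures $\rho$, $\tilde\rho$ on $\Lambda$ by requiring that
\begin{align}\label{eqDual}
 \rho(\{t\})\,\tilde\rho(\{t\})\,\dot W(t)^2=1,\quad t\in\Lambda,
\end{align}
and that $\rho=\rho^0$ on $\Sigma_0$, $\tilde\rho=\rho^1$ on $\Sigma_1$ and $\rho=\tilde\rho$ on $\Lambda\backslash\Sigma$.
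By \eqref{eqPoly} and \eqref{eqWdot}, the positive measures $\rho-\rho^0$ and $\tilde\rho-\rho^1$ have finite moments of all orders.
Hence $\rho$ and $\tilde\rho$ are the spectral measures of operators $H_2$ and $\tilde H$ on $(0,\infty)$ which are regular at zero, with respect to solutions $\phi_2$ and $\tilde\phi$ of order $1/2$.

Let $\tilde\theta$ be the solution for $\tilde H$ with $\tilde\theta(z,0)=0$, $\tilde\theta'(z,0)=-1$, and let $\psi=\tilde\theta+m\tilde\phi$ be the square integrable solution.
The Weyl function $m$ is a Herglotz function with measure $\tilde\rho$, so its poles are simple and form the set $\Lambda$.
Let $H_1$ be the reflection of $\tilde H$ and put
\begin{align*}
 \phi_1(z,x)=W(z)\psi(z,-x).
\end{align*}
This solution is real entire and nontrivial for every $z$, and $\E^{-\varepsilon z}\phi_1$ has order less than one because $m=O(\E^\ell)$.
For $t\in\Lambda$ we have $\phi_1(t,x)=-\dot W(t)\tilde\rho(\{t\})\tilde\phi(t,-x)$ and $\|\tilde\phi(t,\cdot\,)\|^{-2}=\tilde\rho(\{t\})$.
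Therefore \eqref{eqDual} gives
\begin{align*}
 \rho_1(\{t\})=\|\phi_1(t,\cdot\,)\|^{-2}=\frac1{\dot W(t)^2\tilde\rho(\{t\})}=\rho(\{t\}),
\end{align*}
that is, $\rho_1=\rho_2$.

Since $H_1$ is nonnegative, it remains to verify \eqref{eqNT}.
We may do so at the regular endpoint $c=0$ and, by continuity, only for large $\lambda\notin\Lambda$.
There we have
\begin{align*}
 \|\psi(\lambda,\cdot\,)\|^2=\dot m(\lambda),\qquad\psi(\lambda,0)^2+\psi'(\lambda,0)^2\geq\big(1+m(\lambda)^2\big)/C .
\end{align*}
Let $t$ be a point of $\Lambda$ closest to $\lambda$ and $w=\tilde\rho(\{t\})$.
By construction, $w$ and the distance from $t$ to the rest of $\Lambda$ are at least $\E^{-C\lambda^\kappa}$.
Hence, for $T=\E^{C\lambda^\kappa}$ with a larger constant, we have $w\geq1/T$ and
\begin{align*}
 \Big|m(\lambda)-\frac w{t-\lambda}\Big|\leq T,\qquad\dot m(\lambda)\leq\frac w{(t-\lambda)^2}+T .
\end{align*}
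It follows that $\dot m\leq T(|m|+T)^2+T\leq3T^3(1+m^2)$, as required.
\end{proof}

The operators in Theorem~\ref{thmCounter} are not equal up to a shift, although the expression in \eqref{eqLiminf} converges to $2\varepsilon$.
Thus the growth conditions in Theorem~\ref{thmOrder} and Theorem~\ref{thmMain} are optimal.
Furthermore, $a_2$ and $b_1$ are regular and there are only $o(r)$ eigenvalues below $r$.
Hence Theorem~\ref{thmOdd} and Corollary~\ref{corAll} become false if any exponent $\kappa>1/2$ is admitted in the definition of a non-trapping endpoint.
We have not decided the borderline case $\kappa=1/2$, nor whether the values $d>3$ actually occur in Theorem~\ref{thmOdd}.

\end{document}
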